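# A short proof of Schweizer's error bounds for Sequential MCMC on multimodal targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweizer (2012) bounded the mean squared error of Sequential MCMC when the kernels mix only within the cells of increasingly fine partitions. We give a short, self-contained proof, with the full range of exponents and with constants no larger than his. The main observation is that the changes in cell mass commute with all later kernels. They therefore factor out of the propagator, and the tree of cells drops out of the argument. What remains is a scalar fixed-point bound and a one-step covariance identity. The same two tools show that the hyperboundedness hypothesis is unnecessary for integrands measured in $L^4$.

## 1. The theorem

### 1.1 The algorithm

All functions are bounded and measurable. We identify a function with the operator of multiplication by it.

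Let $\mu_0,\dots,\mu_n$ be probability measures on Polish spaces $E_0,\dots,E_n$ with $\mu_{j+1}(f)=\mu_j(g_jK_{j+1}f)$. Here $g_j>0$, $\mu_j(g_j)=1$, and $K_{j+1}$ is a Markov kernel from $E_j$ to $E_{j+1}$. The propagators
$$Q_{j,k}=g_jK_{j+1}\,g_{j+1}K_{j+2}\cdots g_{k-1}K_k,\qquad Q_{k,k}=I,$$
satisfy $\mu_jQ_{j,k}=\mu_k$. Put
$$\sigma_k^2(f)=\sum_{j=0}^k\operatorname{Var}_{\mu_j}(Q_{j,k}f).$$

Sequential MCMC with multinomial resampling produces, at time $j$, the empirical measure $\eta_j$ of $N$ particles. Given the past $\mathcal F_{j-1}$, these particles are independent with common law $\pi_j$, where
$$\pi_0=\mu_0,\qquad \pi_j=\eta_{j-1}Q_{j-1,j}\,/\,\eta_{j-1}(g_{j-1}).$$
Let $Z_j=\prod_{i<j}\eta_i(g_i)$ and $\nu_j=Z_j\eta_j$. For $j\ge1$, the definitions give
$$Z_j=\nu_j(1)=\nu_{j-1}(g_{j-1}),\qquad \mathbb E[\nu_j\mid\mathcal F_{j-1}]=Z_j\pi_j=\nu_{j-1}Q_{j-1,j}.\tag{1}$$
Thus $j\mapsto\nu_j(Q_{j,k}f)$ is a martingale with mean $\mu_k(f)$.

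It suffices to bound the variance of $\nu_n$. Indeed, for $\bar f=f-\mu_n(f)$ we have $\eta_n(\bar f)=\nu_n(\bar f)+(1-Z_n)\eta_n(\bar f)$, so
$$\mathbb E\big(\eta_n(f)-\mu_n(f)\big)^2\le 2\operatorname{Var}\nu_n(\bar f)+2\|\bar f\|_\infty^2\operatorname{Var}\nu_n(1).$$

### 1.2 The multimodal setting

Suppose now that $E_j=E$ and $\mu_jK_j=\mu_j$, so that $\mu_{j+1}=g_j\mu_j$. Let $\mathcal P_0,\dots,\mathcal P_n$ be finite partitions of $E$ into cells of positive measure, each refining the previous one. Write
$$\mu_j^F=\mu_j(\,\cdot\mid F),\qquad \|f\|_{j,p}=\max_{F\in\mathcal P_j}\mu_j^F(|f|^p)^{1/p}.$$
Let $m_j$ be the function equal to $\mu_{j+1}(F)/\mu_j(F)$ on each $F\in\mathcal P_j$. The mass shifted between cells is measured by
$$W_{j,k}=m_jm_{j+1}\cdots m_{k-1},\qquad A_{j,k}=\max_E W_{j,k},\qquad S=\max_{k\le n}\sum_{j<k}A_{j,k}^2 .$$

The hypotheses are Assumptions 1–4 of [S2], with constants $\gamma\ge1$, $\alpha>0$ and $0\le\beta\le1$.

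- **(H1) No moves between cells.** $K_j(x,F)=1$ whenever $x\in F\in\mathcal P_j$.
- **(H2) Bounded local densities.** $g_j\le\gamma m_j$.
- **(H3) Local mixing.** For $1\le j<n$ and $F\in\mathcal P_j$,
$$\mu_j^F\big((K_j(g_jf))^2\big)\le m_j(F)^2\big(\alpha\,\mu_{j+1}^F(f^2)+\beta\,\mu_{j+1}^F(f)^2\big).$$
- **(H4) Local hyperboundedness.** $\|K_jf\|_{j,p}\le\theta_j(p,q)\|f\|_{j,q}$ for $1\le j\le n$ and the pairs $(p,q)$ in use.

For $q\ge1$, let $q^*$ be the least power of two with $q^*\ge q$. When $\alpha\gamma^{q^*-2}<1$, define
$$\delta(q)=\prod_{s=2,4,8,\dots,q^*}\left(\frac{\gamma^{s-2}}{1-\alpha\gamma^{s-2}}\right)^{1/s},\qquad \delta(1)=1.$$

**Theorem 1 (Schweizer).** *Assume (H1)–(H4).*

*(a) Let $p,q\ge1$ and $\alpha\gamma^{q^*-2}<1$. For $0\le j<k\le n$,*
$$\|Q_{j,k}f\|_{j,p}\le\tilde c_{j,k}(p,q)\,\|f\|_{k,q},\qquad \tilde c_{j,k}(p,q)=A_{j,k}\,\theta_{j+1}(p,q)\,\gamma^{2-\frac1p-\frac1q}\,\delta(q).$$

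*(b) Let $p>2$ and $\alpha\gamma^{p^*-2}<1$. Put*
$$c_{j,k}=\max\{\tilde c_{j,k}(p,p/2),\ \tilde c_{j,k}(2p,p)^2\},\qquad R_k=\sum_{j<k}c_{j,k}\big(1+\|g_j-1\|_{j,p}\big),$$
*and let $R=\max_kR_k$ and $v=\max_k\sup\{\sigma_k^2(f):\|f\|_{k,p}\le1\}$. Then*
$$v\le V:=1+\frac{\gamma S}{1-\alpha},$$
*and for $N>R$,*
$$\mathbb E\big(\nu_n(f)-\mu_n(f)\big)^2\le\frac{\sigma_n^2(f)}N+\frac{R_n\,v}{N(N-R)}\,\|f\|_{n,p}^2 .$$

This is the main result of [S2], stated there as Theorem 2.2 together with Propositions 4.1 and 4.11. The version in [S2] has $2+\|g_j-1\|_{j,p}$ in the definition of $R_k$, requires $N\ge2R$, and has $2/N$ in place of $1/(N-R)$. It therefore follows from (b). The other general theorem of [S2], Theorem 2.3, and its application to trees are also proved in Section 3.

We have corrected two misprints.

- Proposition 4.11 prints $\theta_j$ for $\theta_{j+1}$, and Assumption 4 omits $j=n$. But $Q_{j,k}$ does not contain $K_j$. If $K_n$ were unconstrained, $Q_{n-1,n}$ could be the identity, which does not improve integrability.
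- The variance bound in Proposition 4.1 prints $\tilde c_{j,k}(2,2)$ where its proof gives $\tilde c_{j,k}(2,2)^2$.

### 1.3 Previous work and what is new

The simplest earlier proof that I know is Schweizer's own, which adapts the continuous-time method of Eberle and Marinelli [EM1, EM2]. It reaches part (a) through ten statements, numbered 4.2–4.11 in [S2]. These track nested maxima along the tree of cells, unroll separate recursions in $L^1$, $L^2$ and $L^{2p}$, and invoke the Riesz–Thorin theorem. Part (b) also relies on the companion paper [S1], which derives a variance formula from three auxiliary martingales.

Later papers prove different statements.

- Paulin, Jasra and Thiery [PJT] bound the asymptotic variance.
- Mathews and Schmidler [MS] use coupling to obtain bounds in probability for a fixed partition, in terms of the smallest cell mass.
- Lee and Santana-Gijzen [LS] treat overlapping mixtures under log-Sobolev inequalities, by adapting Schweizer's lemmas.
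- Han, Iyer and Slepčev [HIS] analyse Langevin dynamics. Le Fay, Chopin and Vihola [LCV] work under global mixing assumptions.

The proof below occupies Sections 2 and 3, and uses no inequality beyond those of Jensen and Hölder. It makes three simplifications.

1. An exact factorisation, (2), removes all bookkeeping on the tree.
2. One scalar fixed-point bound, Lemma 1, replaces the unrolled recursions.
3. One covariance identity, (7), gives both general error bounds and replaces the auxiliary martingales.

Section 4 is not needed for Theorem 1. It proves a result that is, to my knowledge, new: for $p\ge4$, an error bound of the same form holds **without (H4)**.

Doubling the exponent and absorbing the error term are ideas retained from [EM1, EM2, S1]. Identity (7) is a form of the standard two-particle computation [DM, CDG]. Interpolating positive operators by Hölder's inequality is classical.

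## 2. Stability of the propagators

### Factoring out the cell masses

Put $G_j=g_j/m_j\le\gamma$. For $j\ge1$, put
$$T_j=K_jG_j,\qquad T_{j,k}=T_j\cdots T_{k-1},\qquad T_{k,k}=I.$$
By (H1), $K_l$ commutes with every function that is constant on the cells of $\mathcal P_l$. In particular, it commutes with $m_i$ for all $i\le l$. Moving every $m_i$ in $Q_{j,k}$ to the right gives
$$\boxed{\,Q_{j,k}=G_j\,T_{j+1,k}\,K_k\,W_{j,k}\,}\qquad(j<k).\tag{2}$$
The last factor has norm at most $A_{j,k}$ in each of our norms.

To bound the other factors, fix $F\in\mathcal P_j$. The kernel $K_j$ preserves $\mu_j^F$, because it commutes with $1_F$. Also $G_j\mu_j^F=\mu_{j+1}^F$, and this measure is a convex combination of the measures $\mu_{j+1}^{F'}$ with $F'\in\mathcal P_{j+1}$. Jensen's inequality and $G_j^p\le\gamma^{p-1}G_j$ therefore give
$$\|K_jf\|_{j,p}\le\|f\|_{j,p},\qquad \|G_jf\|_{j,p}\le\gamma^{1-1/p}\|f\|_{j+1,p}.\tag{3}$$
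Dividing (H3) by $m_j(F)^2$ gives, in the same way,
$$\|T_jf\|_{j,2}^2\le\alpha\|f\|_{j+1,2}^2+\|f\|_{j+1,1}^2.\tag{4}$$
Finally, $\gamma^{-1}T_j$ is a positive kernel of mass at most one. So for every convex $\phi$ on $[0,\infty)$ with $\phi(0)=0$,
$$\phi(\gamma^{-1}T_jf)\le\gamma^{-1}T_j\big(\phi(f)\big)\qquad(f\ge0).\tag{5}$$

### A fixed-point bound

**Lemma 1.** *Let $\lambda\ge1$ and $\alpha\lambda^2<1$. Let $w_1,\dots,w_k\ge0$ satisfy $w_j\le\lambda T_jw_{j+1}$ for $j<k$. If $\|w_k\|_{k,2}\le M$ and $\|w_j\|_{j,1}\le M$ for all $j$, then*
$$\|w_j\|_{j,2}^2\le\frac{\lambda^2M^2}{1-\alpha\lambda^2}\qquad\text{for all }j.$$

*Proof.* By (4), the numbers $x_j=\|w_j\|_{j,2}^2$ satisfy $x_j\le\lambda^2(\alpha x_{j+1}+M^2)$. The claimed bound is the fixed point of this increasing map, and it is at least $M^2\ge x_k$. Backward induction finishes the proof. ∎

**Lemma 2.** *If $q\ge1$ and $\alpha\gamma^{q^*-2}<1$, then $\|T_{j,k}f\|_{j,q}\le\delta(q)\|f\|_{k,q}$ for $1\le j\le k\le n$.*

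*Proof.* We may assume $f\ge0$ and $\|f\|_{k,q}=1$. The case $q=1$ follows from (3). Suppose the lemma holds for a power of two $s$. We prove it for $s<q\le2s$.

For $q=2s$, put $w_j=(T_{j,k}f)^s$. By (5), $w_j\le\gamma^{s-1}T_jw_{j+1}$. Moreover $\|w_k\|_{k,2}=1$, and $\|w_j\|_{j,1}\le\delta(s)^s$ by the induction hypothesis. Lemma 1 gives
$$\|T_{j,k}f\|_{j,2s}^{2s}\le\frac{\gamma^{2s-2}}{1-\alpha\gamma^{2s-2}}\,\delta(s)^{2s}=\delta(2s)^{2s}.$$

For $s<q<2s$, write $\frac1q=\frac ts+\frac{1-t}{2s}$, so that $f=(f^{q/s})^t(f^{q/(2s)})^{1-t}$. Apply Hölder's inequality first to the kernel $T_{j,k}$ and then in each cell:
$$\|T_{j,k}f\|_{j,q}\le\|T_{j,k}(f^{q/s})\|_{j,s}^{t}\;\|T_{j,k}(f^{q/(2s)})\|_{j,2s}^{1-t}\le\delta(s)^t\delta(2s)^{1-t}\le\delta(q).\qquad∎$$

**Proof of Theorem 1(a).** For $k\ge j+2$, formula (2) reads
$$Q_{j,k}=G_j\cdot K_{j+1}\cdot G_{j+1}\cdot T_{j+2,k}\cdot K_k\cdot W_{j,k}.$$
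Change exponent from $q$ to $p$ at $K_{j+1}$. By (3), (H4) and Lemma 2, the six factors have norms at most
$$\gamma^{1-1/p},\quad\theta_{j+1}(p,q),\quad\gamma^{1-1/q},\quad\delta(q),\quad1,\quad A_{j,k}.$$
Their product is $\tilde c_{j,k}(p,q)$. For $k=j+1$, the third, fourth and fifth factors are absent, and their listed bounds are at least one. ∎

Even without (H4), formulas (2) and (3) and Lemma 2 give $\|Q_{j,k}f\|_{j,2}^2\le\gamma A_{j,k}^2\|f\|_{k,2}^2/(1-\alpha)$ when $\alpha<1$. Summing over $j$, we get
$$\sigma_k^2(f)\le V\|f\|_{k,2}^2.\tag{6}$$

The cellwise estimates in [S2, Proposition 4.7 and Corollary 4.8] also follow. The operator $\hat q_{j,k}$ used there equals $T_{j,k}W_{j,k}$, so one applies Lemma 2 to $1_FW_{j,k}f$ with $F\in\mathcal P_j$.

## 3. The particle error

This section uses only the general setting of Section 1.1.

### The covariance identity

Define the linear functional $\kappa_j(u)=\operatorname{Cov}(\nu_j(1),\nu_j(u))$. Fix $k$ and functions $f,h$ on $E_k$, and write
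$$f_j=Q_{j,k}f,\qquad h_j=Q_{j,k}h,\qquad C_j=\operatorname{Cov}\big(\nu_j(f_j),\nu_j(h_j)\big),\qquad C_{-1}=0.$$
Then, for $0\le j\le k$,
$$NC_j=(N-1)\,C_{j-1}+\operatorname{Cov}_{\mu_j}(f_j,h_j)+\kappa_j(f_jh_j).\tag{7}$$

For $j=0$ this is the formula for independent samples, since $\kappa_0=0$. For $j\ge1$, separate the pairs of distinct particles from the diagonal pairs:
$$N\,\mathbb E[\nu_j(f_j)\nu_j(h_j)\mid\mathcal F_{j-1}]=(N-1)\,Z_j^2\pi_j(f_j)\pi_j(h_j)+Z_j^2\pi_j(f_jh_j).$$
By (1), the first term on the right is $(N-1)\nu_{j-1}(f_{j-1})\nu_{j-1}(h_{j-1})$. The second has expectation $\mathbb E[Z_j\nu_j(f_jh_j)]=\mu_j(f_jh_j)+\kappa_j(f_jh_j)$. Taking expectations and subtracting $N\mu_k(f)\mu_k(h)$ proves (7).

When $h=f$, every $C_j$ is nonnegative, so summing (7) gives
$$N\operatorname{Var}\nu_k(f)\le\sigma_k^2(f)+\sum_{j=0}^k\kappa_j(f_j^2).\tag{8}$$

### Both general error bounds

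Let $\|\cdot\|_j$ be any norms on the bounded functions on $E_j$. Put
$$\varepsilon=\max_{k\le n}\sup_{\|f\|_k\le1}\operatorname{Var}\nu_k(f),\qquad v=\max_{k\le n}\sup_{\|f\|_k\le1}\sigma_k^2(f).$$
The following statement contains Theorems 2.3 and 2.2 of [S2], as cases (i) and (ii) respectively.

**Theorem 2.** *Suppose that one of the following holds for all $f$.*

*(i) $\|1\|_j\|(Q_{j,k}f)^2\|_j\le d_{j,k}\|f\|_k^2$ for all $j\le k$. In this case put $R_k=\sum_{j\le k}d_{j,k}$.*

*(ii) $\max\{\|1\|_j\|(Q_{j,k}f)^2\|_j,\ \|Q_{j,k}(f^2)\|_j\}\le c_{j,k}\|f\|_k^2$ for all $j<k$. In this case put $R_k=\sum_{j<k}c_{j,k}(1+\|g_j-1\|_j)$.*

*Then*
$$N\operatorname{Var}\nu_k(f)\le\sigma_k^2(f)+R_k\,\varepsilon\,\|f\|_k^2,\tag{9}$$
*and $\varepsilon\le v/(N-R)$ whenever $N>R:=\max_kR_k$.*

*Proof.* By Cauchy–Schwarz, $\operatorname{Cov}(\nu_j(u),\nu_j(u'))\le\varepsilon\|u\|_j\|u'\|_j$. In case (i), applying this to each term of (8) gives (9).

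In case (ii), do the same after expanding the term $j=k$. By (1), $Z_k-1=\sum_{j<k}\nu_j(g_j-1)$, so the martingale property gives
$$\kappa_k(f^2)=\sum_{j<k}\operatorname{Cov}\big(\nu_j(g_j-1),\ \nu_j(Q_{j,k}(f^2))\big).$$
This again yields (9).

Taking suprema in (9) gives $N\varepsilon\le v+R\varepsilon$. To rearrange this, we check that $v<\infty$ implies $\varepsilon<\infty$. The $j$th increment of the martingale $\nu_j(f_j)$, started from its mean, has variance at most
$$\mathbb E\big[Z_j^2\,\pi_j\big((f_j-\mu_j(f_j))^2\big)\big]\le(\sup Z_j)\operatorname{Var}_{\mu_j}(f_j).$$
Each $Z_j$ is bounded, so $\varepsilon$ is at most a finite multiple of $v$. ∎

**Proof of Theorem 1(b).** Take $\|\cdot\|_j=\|\cdot\|_{j,p}$, so that $\|1\|_j=1$. By part (a),
$$\|(Q_{j,k}f)^2\|_{j,p}=\|Q_{j,k}f\|_{j,2p}^2\le\tilde c_{j,k}(2p,p)^2\|f\|_{k,p}^2$$
and
$$\|Q_{j,k}(f^2)\|_{j,p}\le\tilde c_{j,k}(p,p/2)\|f\|_{k,p}^2.$$
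So Theorem 2(ii) applies. The bound $v\le V$ follows from (6). ∎

**Trees** ([S2, Proposition 3.2]). Let $E_j$ be the levels of a finite forest, let each $\mu_j$ have full support, and let $K_{j+1}$ move each node to one of its children. Since $\mu_jQ_{j,k}=\mu_k$,
$$Q_{j,k}1(x)=\mu_k(\text{descendants of }x)\,/\,\mu_j(x).$$
Let $a_{j,k}$ be the maximum of this ratio. Because $|Q_{j,k}f|\le\|f\|_\infty Q_{j,k}1$, Theorem 2(i) applies to the supremum norms with $d_{j,k}=a_{j,k}^2$. Because $\mu_j(Q_{j,k}1)=1$, we also have $\operatorname{Var}_{\mu_j}(Q_{j,k}f)\le a_{j,k}\|f\|_\infty^2$.

## 4. Removing hyperboundedness

Schweizer notes that (H4) is hard to check for the usual discrete-time kernels [S2, Section 5]. For Metropolis kernels on a non-atomic space it typically fails. If $K_j(x,\{x\})\ge c>0$ on a set of positive measure, then $K_j1_U\ge c1_U$ for sets $U$ of arbitrarily small measure. Hence no finite $\theta_j(p,q)$ exists for $p>q$.

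**Theorem 3.** *Assume only (H1)–(H3) and $\alpha\gamma^2<1$. Put $B=\frac32\gamma^{3/2}\delta(4)^2S$. For $N>B$,*
$$\mathbb E\big(\nu_n(f)-\mu_n(f)\big)^2\le\frac{\sigma_n^2(f)}N+\frac{(B+1)\,V}{N(N-B)}\,\|f\|_{n,4}^2 .$$

The following product estimate takes the place of (H4).

**Lemma 3.** *Under these hypotheses, for $j<k$,*
$$\|Q_{j,k}1\cdot Q_{j,k}h\|_{j,2}\le\tfrac32\gamma^{3/2}\delta(4)^2A_{j,k}^2\,\|h\|_{k,2}.$$

*Proof.* We may assume $h\ge0$ and $\|h\|_{k,2}=1$. We repeat the step from $L^2$ to $L^4$ in Lemma 2, with the square replaced by Huber's function [H]:
$$\phi_L(t)=\max_{0\le s\le L}(2st-s^2),\qquad t\ge0.$$
This function is convex, and
$$0\le\phi_L(t)\le\min(t^2,2Lt),\qquad\phi_{\gamma L}(\gamma t)=\gamma^2\phi_L(t).$$

For $1\le i\le k$, put
$$u_i=T_{i,k}1,\qquad y_i=T_{i,k}K_kh,\qquad w_i=\phi_{\gamma^{k-i}}(y_i).$$
The scaling relation and (5) give $w_i\le\gamma T_iw_{i+1}$. Since $w_i\le y_i^2$, Lemma 2 gives $\|w_i\|_{i,1}\le\delta(2)^2$. Since $w_k\le2y_k$, we have $\|w_k\|_{k,2}\le2$. Lemma 1, with $\lambda=\gamma$ and $M=2\delta(2)^2$, now yields
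$$\|w_i\|_{i,2}\le2\delta(4)^2.$$

Because $u_i\le\gamma^{k-i}$, the definition of $\phi$ gives $2u_iy_i\le u_i^2+w_i$. Lemma 2 gives $\|u_i^2\|_{i,2}\le\delta(4)^2$. Hence $\|u_iy_i\|_{i,2}\le\frac32\delta(4)^2$.

Finally, (2) and $G_j\le\gamma$ give
$$Q_{j,k}1\cdot Q_{j,k}h\le\gamma A_{j,k}^2\,G_j\,u_{j+1}y_{j+1},$$
and (3) completes the proof. ∎

*Proof of Theorem 3.* Let
$$\rho=\max_{k\le n}\sup\{|\kappa_k(h)|:\|h\|_{k,2}\le1\}.$$
This is finite, because $|\kappa_k(h)|\le(1+\sup Z_k)\,\mu_k(|h|)$.

Use (7) with $f=1$ and $\|h\|_{k,2}\le1$. By (1), $C_{k-1}=\kappa_k(h)$. Take absolute values in (7) and sum over $j<k$. Cauchy–Schwarz, (6) and Lemma 3 give
$$N|\kappa_k(h)|\le\sigma_k(1)\sigma_k(h)+\sum_{j<k}\big|\kappa_j(Q_{j,k}1\cdot Q_{j,k}h)\big|\le V+B\rho.$$
Therefore $\rho\le V/(N-B)$.

Now let $f$ be arbitrary. Cauchy–Schwarz gives $(Q_{j,n}f)^2\le Q_{j,n}1\cdot Q_{j,n}(f^2)$. By Lemma 3,
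$$\sum_{j=0}^n\kappa_j\big((Q_{j,n}f)^2\big)\le\rho\,(B+1)\,\|f^2\|_{n,2}=\rho\,(B+1)\,\|f\|_{n,4}^2.$$
Insert this into (8). ∎

**Example: local spectral gaps suffice.** Assume (H2), and let $K_j=P_j^t$, where $P_j$ preserves $\mu_j$ and the cells of $\mathcal P_j$. Suppose that, for each cell $F$, the norm of $P_j$ on the mean-zero functions in $L^2(\mu_j^F)$ is at most $1-\omega$, with $\omega>0$. Then
$$\mu_j^F\big((K_ju)^2\big)\le e^{-2\omega t}\mu_j^F(u^2)+\mu_j^F(u)^2.$$
Taking $u=G_jf$ proves (H3) with $\alpha=\gamma e^{-2\omega t}$ and $\beta=1$. So Theorem 3 applies once
$$t\ge\frac{\log(2\gamma^3)}{2\omega}.$$
This number of MCMC steps per level depends only on $\gamma$ and the local gap $\omega$.
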